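\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HN}{H_{\rm NF}}
\newcommand{\RN}{R_{\rm NF}}
\newcommand{\Hel}{{\cal H}_{\rm el}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\title{Optimal Exponential Estimates for the Vibrational Levels\\
of Symmetric Hydrogen Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Born--Oppenheimer approximation that Hagedorn and Joye devised
for symmetric Hydrogen bonds. They constructed quasimodes to every finite
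order for non-degenerate levels of a collinear molecule with a smooth
electron Hamiltonian. We treat degenerate levels and Coulomb potentials,
include bending and rotation, and prove that optimal truncation gives errors
of size $\exp(-c\,\eps^{-1/s})$. Depending on the normal form, $s$ is $2/3$,
$4/3$, or $2$ on the line, and $8/3$, $8/3$, or $14/5$ in space. None of these
exponents can be improved. When the well is the global minimum, the
expansions account for all the low-lying eigenvalues.
\end{abstract}

\section{Introduction}

The usual time--independent Born--Oppenheimer expansion starts from a
harmonic well and from nuclear masses that are all of size $\eps^{-4}$. In
that setting, expansions to all orders are known for Coulomb molecules
\cite{hag,kmsw}. Optimal truncation has produced exponentially small errors
for analytic potentials without electrons \cite{tol}, and with electrons when
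there is one nuclear coordinate \cite{ht}. Degenerate wells without electrons
are studied in \cite{mr}.

To describe ions such as $FHF^-$, Hagedorn and Joye \cite{hj1} gave the
Hydrogen nucleus the mass $\eps^{-3}$ and used an electron energy surface that
is nearly flat along the bond. The leading vibrational energies are then
$\eps^2$ times the eigenvalues of the normal form
\begin{equation}\label{NF}
\HN=-\tfrac12\Delta_{w,z}+V,\qquad V=a_1w^2+(a_2-a_3w)\,z^2+a_4z^4 .
\end{equation}
Their main results, Theorems 3.6 and 3.7 of \cite{hj1}, attach a quasimode
expansion in powers of $\eps^{1/2}$ to each non-degenerate eigenvalue of
$\HN$. The nuclei are confined to a line, the growth of the coefficients is not
estimated, and the expansion to all orders requires smoothness that fails for
point nuclei. Bending is left for future work. The sequel \cite{hj2} includes
bending and rotation for non-symmetric bonds, but it stops at order $\eps^3$
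when electrons are present.

We go beyond these results in four ways.
\begin{enumerate}
\item We allow degenerate levels and Coulomb potentials, and we treat the
three-dimensional molecule, with its electrons, to all orders.
\item Under an analyticity hypothesis that Coulomb Hamiltonians satisfy, the
series have Gevrey order $s$ in $\eps$. Optimal truncation leaves an error
$O(\exp(-c\,\eps^{-1/s}))$, with $s$ given by the table below.
\item If the well is the global minimum, then for every $k$, the $k$-th
eigenvalue has such an expansion. No low-lying level is missed.
\item For generic energy surfaces, the Gevrey order is exactly $s$.
\end{enumerate}
\begin{center}
\begin{tabular}{clcc}
Case&Condition&$s$ (collinear)&$s$ (three dimensions)\\ \hline
I&$a_3^2<4a_1a_4$&$2/3$&$8/3$\\
II&$a_3^2=4a_1a_4,\ a_2>0$&$4/3$&$8/3$\\
III&$a_3^2=4a_1a_4,\ a_2=0$&$2$&$14/5$
\end{tabular}
\end{center}
These three cases exhaust the parameters allowed in \cite{hj1}. The data for
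$FHF^-$ reported there are very close to Case II. We do not determine the best
constant $c$, and we do not prove that the series of any particular Coulomb
molecule diverges.

Several of our tools are borrowed. We use Hunziker's distortion \cite{hun} as
in \cite{kmsw}, Bloch's form of degenerate perturbation theory \cite{bloch},
Agmon's weighted identity \cite{agmon}, and Simon's localization argument
\cite{sim1}. The passage from one divergent example to generic divergence
follows the method of Ilyashenko and P\'erez-Marco \cite{pm}.

Section \ref{model} contains the hypotheses and the formal expansion. In
Section \ref{math} we prove the upper bounds, Theorems \ref{quasi} and
\ref{all}, and the lower bounds, Theorems \ref{opt1} and \ref{opt3}. Four
auxiliary proofs are deferred to Section \ref{tech}.

\section{Description of the Model}\label{model}

We consider two models. In both, the electron Hamiltonian $h$ is real,
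self-adjoint, and uniformly bounded below, and $H(\eps)$ is a form sum, which
we assume is densely defined.

\head{The Collinear Model}
The heavy nuclei are a distance $W_0+W$ apart, and $Z$ is the position of the
Hydrogen nucleus relative to their midpoint. With $X=(W,Z)$, the Hamiltonian
of \cite{hj1} is
\[
H(\eps)=-\frac{\eps^4}2\,\partial_W^2-\frac{\eps^3}2\,\partial_Z^2+h(\eps,X)
\qquad\mbox{on}\quad L^2(\R^2;\Hel).
\]
Our regularity hypothesis is the following.
\begin{itemize}
\item[(A)] For $(\eps,X)$ near $0$, there are real unitary operators $U(X)$
such that $\tilde h=U^{-1}hU$ has a fixed domain ${\cal D}$, and $U(X)v$ is
$C^2$ in $X$ for $v\in{\cal D}$. The operators $\tilde h$,
$A_j=U^{-1}(\partial_jU)$, and $B_j=U^{-1}(\partial_j^2U)$, $j=W,Z$, are
analytic functions with values in the bounded operators from ${\cal D}$ to
$\Hel$.
\end{itemize}
An analytic family of type (A) in Kato's sense satisfies this with $U=1$.
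Coulomb Hamiltonians satisfy it by Lemma \ref{frame} below.

\head{The Three-Dimensional Model}
The nuclei are at $\pm{\bf W}/2$ and ${\bf Z}$, and the electrons are at
$\xi=(\xi_1,\dots,\xi_N)$. For heavy masses $2\eps^{-4}$, removal of the center
of mass yields
\begin{equation}\label{H3}
H(\eps)=-\frac{\eps^4}2\,\Delta_{\bf W}-\frac{\eps^3}2\,\Delta_{\bf Z}
-\frac{\eps^4}8\Big(\nabla_{\bf Z}+\sum_i\nabla_{\xi_i}\Big)^2
+h(\eps,{\bf W},{\bf Z}).
\end{equation}
Here $\Hel$ is $L^2(\R^{3N})$, or the space of antisymmetric electronic states
of total spin zero, and $h$ is covariant under spatial rotations. We rotate so
that ${\bf W}=(0,0,W_0+W)$ and ${\bf Z}=(Y,Z)$ with $Y\in\R^2$, and we write
$X=(W,Z,Y)$. Near $X=0$ we assume
\[
h=h_C(X)+(\eps-\eps_0)\,a_2Z^2\,P_C(X)+v(X).
\]
The operator $h_C$ is the Coulomb Hamiltonian with clamped nuclei. Its lowest
eigenvalue is assumed simple and isolated, with projection $P_C$. The second
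term is the modification introduced in \cite{hj1}, and $v$ is a real analytic
scalar potential. The physical molecule has $\eps=\eps_0$ and $v=0$.

We fix the total angular momentum $J$ and its third component. Such states
correspond to rotation invariant functions with values in
$\Hel\otimes\C^{2J+1}$. We restrict these functions to the ${\bf W}$ above and
multiply by $W_0+W$. Let ${\bf L}$ generate the simultaneous rotations of
${\bf Z}$, $\xi$, and $\C^{2J+1}$. The restrictions are the functions with
$L_3\psi=0$, and $-\Delta_{\bf W}$ becomes
$-\partial_W^2+(L_1^2+L_2^2)/(W_0+W)^2$. All the operators used below preserve
the constraint $L_3\psi=0$.

\head{The Energy Surface}
In both models, we assume that near $X=0$ the bottom of the spectrum of $h$ is
a simple isolated eigenvalue $E(X)+a_2\eps Z^2$. Its real normalized
eigenvector $\Phi(X)$ is independent of $\eps$, and
\begin{equation}\label{surf}
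E(X)=E_0+a_1W^2-a_3WZ^2+a_4Z^4+\tfrac12\,\omega^2|Y|^2+S(X).
\end{equation}
The numbers $a_1,a_3,a_4,\omega$ are positive, and one of Cases I--III holds.
The remainder $S$ is a convergent series of monomials $W^iZ^{2j}|Y|^{2k}$ of
{\em degree} $d=2i+2j+3k\ge5$. In the collinear model, all terms that involve
$Y$ or $\omega$ are to be omitted, and (\ref{surf}) is the surface of
\cite{hj1}.

Let $\bra\xi\ket=(1+|\xi|^2)^{1/2}$. For Coulomb systems, ${\cal H}_\alpha$
and ${\cal D}_\alpha$ denote the spaces of $v\in\Hel$ for which
$\exp(\alpha\bra\xi\ket)\,v$ lies in $L^2$ and $H^2$, respectively.

\begin{lem}\label{frame}
Under {\rm(A)}, we can choose $U$ so that $U(X)\Phi_0=\Phi(X)$ for a fixed
vector $\Phi_0$. In the Coulomb case, {\rm(A)} holds with such a $U$, covariant
under rotations about the axis. Moreover, there is an $a>0$ such that
$\Phi_0\in{\cal D}_{2a}$ and the following hold uniformly for
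$0\le\alpha\le a$.
\begin{itemize}
\item[(a)] $\tilde h$, $A_j$, and $B_j$ are analytic from ${\cal D}_\alpha$ to
${\cal H}_\alpha$. The reduced resolvent of $\tilde h(0,0)$ at $E_0$ is bounded
from ${\cal H}_\alpha$ to ${\cal D}_\alpha$.
\item[(b)] If $D$ is a product of $m\le2$ components of $\nabla_{Z,Y}$,
$\sum\nabla_{\xi_i}$, or $\sum\xi_i\times\nabla_{\xi_i}$, then
$U^{-1}DU=\sum_{|\beta|\le m}c_\beta(X)\bra\xi\ket^{m-|\beta|}
\partial_{Z,Y}^\beta$, with $c_\beta$ analytic from ${\cal D}_\alpha$ to
${\cal H}_\alpha$.
\end{itemize}
\end{lem}

\noindent The proof is in Section \ref{tech}. We let $P$ be the projection onto
$\Phi_0$. It commutes with $\tilde h$, and $PA_jP=0$ because $\Phi$ is real and
normalized.

\head{The Formal Expansion}
We rescale by $W=\eps w$, $Z=\eps^{1/2}z$, $Y=\eps^{3/4}y$. The bending
oscillator $H_b=\frac12(-\Delta_y+\omega^2|y|^2)$ has eigenvalues
$\omega(\nu+1)$, $\nu=0,1,\dots$. We fix $\nu$ and an eigenvalue $e$ of $\HN$,
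and set
\[
E_*=E_0+\eps^{3/2}\omega(\nu+1)+\eps^2e .
\]
Then $\tilde H=U^{-1}H(\eps)U$ satisfies
\begin{align}
\tilde H-E_*={}&\Big[\eps^{3/2}\big(H_b-\omega(\nu+1)\big)
+\eps^2(\HN-e)+S\Big]P\nonumber\\
&+\Big[\tilde h-E_*-\tfrac12\eps^{3/2}\Delta_y-\tfrac12\eps^2\Delta_{w,z}\Big]
(1-P)+\eps^2\,{\cal C}.\label{split}
\end{align}
In the collinear model we put $t=\eps^{1/2}$, and
\[
{\cal C}=-tA_Z\partial_z-t^2A_W\partial_w-\tfrac12t^2B_Z-\tfrac12t^4B_W .
\]
In three dimensions we put $t=\eps^{1/4}$. By Lemma \ref{frame}, ${\cal C}$ is
then a finite sum of terms of positive order in $t$. Each is an analytic
coefficient, times a non-negative power of $t$, times at most two of the
factors
\begin{equation}\label{factors}
t\,\partial_y,\qquad t^2\partial_z,\qquad t^4\partial_w,\qquad t^4\bra\xi\ket .
\end{equation}

Let $\Pi$ be the projection onto the $\nu$-th level of $H_b$, with $\Pi=1$ in
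the collinear model. We define $P_0=P\Pi$, $P_1=P(1-\Pi)$, $P_2=1-P$, and
\[
T=\eps^{-1}P_0+\eps^{-3/4}P_1+P_2,\qquad
{\cal L}=T(\tilde H-E_*)T,\qquad G=\eps^2T^2 .
\]
Taylor expansion gives formal series ${\cal L}=\sum_{k\ge0}t^k{\cal L}_k$ and
$G=\sum_{k\ge0}t^kG_k$, with
\[
{\cal L}_0=(\HN-e)P_0+\big(H_b-\omega(\nu+1)\big)P_1
+\big(\tilde h(0,0)-E_0\big)P_2 .
\]
Let $r$ be the dimension of $\ker{\cal L}_0$. In the collinear model, $r$ is
the multiplicity of $e$. In three dimensions, the real vector $\Phi_0$ is
invariant under rotations about the axis. So the constraint $L_3=0$ makes $r$
equal to that multiplicity times the number of
$l\in\{-\nu,-\nu+2,\dots,\nu\}$ with $|l|\le J$. We assume $r>0$.

Let $\iota:\C^r\to\ker{\cal L}_0$ be unitary, and let $R$ be the reduced
resolvent of ${\cal L}_0$ at $0$. We seek $u=\iota+\sum_{j\ge1}t^ju_j$ with
$\iota^*u_j=0$, and $r\times r$ matrices $M=\sum_{j\ge1}t^jM_j$, such that
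${\cal L}u=GuM$. Since $G\iota=\iota$ and $\iota^*G=\iota^*$, the unique
solution is given by $u_0=\iota$ and
\begin{equation}\label{rec}
M_j=\iota^*\sum_{k=1}^j{\cal L}_ku_{j-k},\qquad
u_j=R\Bigg(\sum_{\substack{i,k\ge1\\ i+k\le j}}G_{j-i-k}\,u_iM_k
-\sum_{k=1}^j{\cal L}_ku_{j-k}\Bigg).
\end{equation}
The series $\psi=\eps Tu=\sum_{j\ge0}t^j\psi_j$ has $\psi_0=\iota$ and formally
satisfies
\begin{equation}\label{formal}
(\tilde H-E_*)\,\psi=\eps^2\,\psi M .
\end{equation}

\section{Mathematical Considerations}\label{math}

We begin with the normal form. Let
\[
b=\frac{a_3}{2a_1},\qquad q=w-bz^2,\qquad \hat z=\sqrt{b/2}\;z,\qquad
\rho=\max\{1,|w|,\hat z^2\},
\]
so that $V=a_1q^2+(a_4-a_1b^2)z^4+a_2z^2$. We use three exponents:
\[
(\gamma,\,p,\,p')=\left(2,\tfrac13,\tfrac23\right),\quad
\left(1,\tfrac13,\tfrac23\right),\quad
\left(\tfrac12,\tfrac25,\tfrac7{10}\right)\qquad\mbox{in Cases I, II, III.}
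\]
Note that $2p'=1+p$. The collinear value of $s$ is $2p(3-\gamma)$, and the
three-dimensional value is $4p'$. The letters $c$ and $C$ denote positive
constants that may change from line to line.

\begin{prop}\label{coer}
As quadratic forms, $\HN+C\ge c\,(-\Delta+q^2+\rho^\gamma)$. In particular,
the spectrum of $\HN$ consists of eigenvalues $e_1<e_2\le\cdots$ that tend to
infinity.
\end{prop}

\head{Proof}
Cases I and II follow from pointwise bounds on $V$. In Case III we use
zero-point energy, in the spirit of \cite{sim2}. With
$\theta=z(1+z^2)^{-1/2}$, integration by parts gives
\begin{equation}\label{zero}
\int(-\theta\,\partial_zq)\,|u|^2=\int\theta'q\,|u|^2
+2\,{\rm Re}\int\theta q\,\bar u\,\partial_zu
\le\|\partial_zu\|^2+2\|qu\|^2+\|u\|^2 .
\end{equation}
Here $-\theta\,\partial_zq=2bz\theta$, and $\rho^{1/2}\le C(1+q^2+z\theta)$.
The ground state is simple and positive by the Perron--Frobenius argument. \ep

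We next need resolvent bounds for very many weights and derivatives at once,
with a constant that does not depend on their number. Given an integer $n\ge1$
and a constant $K\ge1$, put
\[
\mu=Kn^p,\qquad\lambda=K^2n^{p'}.
\]
Then $\mu^{7/4}\le\lambda\le\mu^2$, $n\le\mu^3$, and $n^{1/2}\le\lambda$. We
call the operators
\[
\frac{\hat z}\mu,\qquad\frac w{\mu^2},\qquad\frac q\lambda,\qquad
\frac{\partial_w}{K\lambda},\qquad\frac{\partial_z}{K\lambda}
\]
{\em letters}. The first has weight $1$, and the others have weight $2$. A
{\em word} is a product of letters in any order, possibly empty, and its weight
is the sum of their weights. We define $\|u\|_\ell$ to be the maximum of
$\|{\cal W}u\|$ over the words ${\cal W}$ of weight at most $\ell$.

\begin{prop}\label{words}
The eigenfunctions of $\HN$ are Schwartz functions, and the reduced resolvent
$\RN$ at $e$ preserves the Schwartz space. There are $K$ and $C$ such that for
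all $n$ and all even $\ell\le6n$, each normalized eigenfunction $f$ with
eigenvalue $e$ satisfies $\|f\|_\ell\le C$, and
\begin{equation}\label{gain}
\|\RN\,g\|_\ell\le C\left(\|\rho^{-\gamma}g\|+\mu^{-2\gamma}\|g\|_\ell\right).
\end{equation}
\end{prop}

\noindent The proof is in Section \ref{tech}. From now on $K$ is fixed. We set
\[
\Lambda=\mu^{3-\gamma},\quad\sigma=s/2\quad\mbox{(collinear)},\qquad\qquad
\Lambda=\lambda,\quad\sigma=s/4\quad\mbox{(three dimensions)}.
\]
In both models $\Lambda$ is a constant times $n^\sigma$. For $0\le j\le n$,
let $|v|_j$ be the norm $\|v\|_{6(n-j)}$, computed for functions with values in
${\cal D}$ in the collinear model, and in
$L^2(\R^2_y;{\cal D}_{a(1-j/n)}\otimes\C^{2J+1})$ in three dimensions.

\begin{prop}\label{coef}
There is a $C$ such that $|u_j|_j+|\psi_j|_j+\|M_j\|\le C(C\Lambda)^j$ whenever
$0\le j\le n$. In three dimensions, $u_j$ and $\psi_j$ contain at most $\nu+j$
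quanta of $H_b$.
\end{prop}

\head{Proof}
The main step is to show that for $k\ge1$ and $j+k\le n$,
\begin{equation}\label{step}
|R{\cal L}_kv|_{j+k}+\|\iota^*{\cal L}_kv\|\le(C\Lambda)^k\,|v|_j ,
\end{equation}
where in three dimensions $v$ has at most $\nu+j$ quanta. By Cauchy's
estimates, ${\cal L}_k$ is a sum of at most $C^k$ monomials in the scaled
variables and their derivatives, with operator coefficients of norm at most
$C^k$. The monomials listed below have weight at most $6k$, which is the drop
in the index of the norm.

We say an operator {\em costs} $x$ if its norm is at most $Cx$ after the
appropriate drop of index. By the definition of the norms, $z$ costs $\mu$,
$w$ costs $\mu^2$, and $\partial_w$ and $\partial_z$ cost $\lambda$. The
operator $\HN-e$ costs $\lambda^2$, because its $z^4$ term is present only in
Case I, where $\lambda=\mu^2$. By Proposition \ref{words} and Lemma
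\ref{frame}, $R$ costs $1$.

{\em The collinear model.} Since $P{\cal C}P$ contains no derivatives,
(\ref{split}) shows that every monomial in ${\cal L}_k$ has weight at most $k$,
except for those of $\eps^{-2}SP$. These monomials cost $\mu^k\le\Lambda^k$.
The exceptional part of ${\cal L}_k$ is a polynomial $S_k(w,z)$ of weight
$k+4$, with $k\ge2$ even. For it we use the gain in (\ref{gain}). We have
\[
\|\rho^{-\gamma}S_kf\|+\mu^{-2\gamma}\|S_kf\|_\ell
\le C^k\mu^{k+4-2\gamma}\,\|f\|_{\ell+k+4},
\]
and $k+4-2\gamma\le k(3-\gamma)$ for $k\ge2$. Also
$\|\iota^*g\|\le C\|\rho^{-\gamma}g\|$. This proves (\ref{step}).

{\em Three dimensions.} On states with $O(n)$ quanta, $y$ and $\partial_y$ cost
$n^{1/2}$. The factor $\bra\xi\ket$ costs $n$, if we lower the exponential
weight by $a/(2n)$. Thus each factor in (\ref{factors}), and each of $t^4w$,
$t^2z$, $t^3y$, costs at most one $\lambda$ per power of $t$. This takes care
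of ${\cal C}$ and of the $P_2$ block. The $P_1$ block contains $t^2(\HN-e)$,
which costs $\lambda^2$.

A monomial of $S$ of degree $d$ costs $\mu^d\le\lambda^{4d/7}$, and it occurs
at an order $k\ge2d-8$. We have $4d/7\le k$ unless $d=5$ and $k=2$. That
exception occurs only for $w|y|^2$ and $z^2|y|^2$ in the $P_0$ diagonal block.
There $\Pi|y|^2\Pi$ is bounded, so the cost is $\mu^2\le\lambda^2$. This proves
(\ref{step}). The same inspection shows that ${\cal L}_k$ creates at most $k$
quanta.

Now let $x_j=\Lambda^{-j}(|u_j|_j+\|M_j\|)$. From (\ref{rec}) and (\ref{step}),
\[
x_0\le C,\qquad x_j\le\sum_{k=1}^jC^kx_{j-k}
+C\sum_{i,k\ge1,\ i+k\le j}x_ix_k .
\]
So the $x_j$ are majorized by the Taylor coefficients of the solution of
\[
x(t)=C+\frac{Ct}{1-Ct}\,x(t)+\frac C{1-t}\,(x(t)-C)^2,\qquad x(0)=C .
\]
This solution is independent of $n$, and it is analytic near $0$ by the
implicit function theorem. The bound for $\psi_j$ follows because $\eps T$ is a
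polynomial in $t$. \ep

We call a function of small $t>0$ {\em flat} if it is
$O(\exp(-c\,t^{-1/\sigma}))$. In both models, $t^{-1/\sigma}=\eps^{-1/s}$. We
write $f\in{\cal G}$ if there are coefficients $f_j$ and constants $C,t_0$ such
that
\[
\Big\|f(t)-\sum_{j<n}f_jt^j\Big\|\le(Cn^\sigma t)^n\qquad
\mbox{for all}\quad n\ge1,\quad0<t<t_0 .
\]
The following facts, the last of which is a Gevrey version of Rellich's
theorem, are proved in Section \ref{tech}.

\begin{lem}\label{gev}
{\rm(a)} $f\in{\cal G}$ if and only if $\|f_j\|\le(Cj^\sigma)^j$ for $j\ge1$
and $f-\sum_{j\le\kappa t^{-1/\sigma}}f_jt^j$ is flat for one, and then for
every, sufficiently small $\kappa>0$.\\
{\rm(b)} ${\cal G}$ is preserved by products, by holomorphic maps defined near
$f_0$, and by division by $t$ when $f_0=0$.\\
{\rm(c)} The ordered eigenvalues of a Hermitian matrix in ${\cal G}$ belong to
${\cal G}$.
\end{lem}

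\begin{thm}\label{quasi}
Consider either model of Section \ref{model}. There are $r$ real sequences
$(c^{(i)}_j)_{j\ge1}$, $1\le i\le r$, with
\[
|c^{(i)}_j|\le(C\,j^{s/2})^j,
\]
that have the following property. For every sufficiently small $\kappa>0$, put
\[
{\cal E}^{(i)}(\eps)=E_*+\eps^2\sum_{1\le j\le\kappa\eps^{-1/s}}
c^{(i)}_j\,\eps^{j/2}.
\]
Then for small $\eps$ there are orthonormal vectors $\Psi_1,\dots,\Psi_r$, such
that
\[
\big\|\,(H(\eps)-{\cal E}^{(i)}(\eps))\,\Psi_i\,\big\|
\le C\exp(-c\,\eps^{-1/s}).
\]
If $e$ is simple in the collinear model, only integer powers of $\eps$ occur.
\end{thm}

\head{Proof}
Let $m=\lfloor\kappa_0t^{-1/\sigma}\rfloor$ and $n=2m$, with $\kappa_0$ so
small that $Ct\Lambda\le1/2$ for the constants $C$ below. Let $\psi^{(m)}$ and
$M^{(m)}$ be the series truncated after order $m$. They belong to ${\cal G}$,
by Lemma \ref{gev}(a) and Proposition \ref{coef} with $n=j$. Let $\chi(X)$ be a
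fixed cutoff with small support, equal to $1$ near $0$ and invariant under
rotations about the axis. Then $\Psi=U\chi\psi^{(m)}$ maps $\C^r$ into the
domain of $H(\eps)$.

In the scaled variables, $(\tilde H-E_*)\chi$ and $\chi$ are differential
operators of order at most two, with at most two factors $\bra\xi\ket$. Their
coefficients are bounded for real $t$. With $\varrho=\rho^{1/2}+|y|$, they are
also holomorphic and bounded for $|t|\le c/\varrho$. So the Taylor polynomial
of degree $k$ of any coefficient has error at most $(Ct\varrho)^{k+1}$. This
follows from Cauchy's estimates when $t\varrho\le c/2$, and by bounding each
term separately otherwise.

We insert these expansions in
$(\tilde H-E_*)\chi\psi^{(m)}-\eps^2\chi\psi^{(m)}M^{(m)}$, in each term
stopping at total order $m$. The polynomial parts cancel by (\ref{formal}). For
$j\le m$, the norm $|\psi_j|_j$ controls all words of weight up to $6m$, and it
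has exponential weight at least $a/2$ in three dimensions. Each factor
$\varrho$ costs $\mu$ in the collinear model and $\mu+n^{1/2}$ in three
dimensions, hence at most $\Lambda$. By Proposition \ref{coef}, what remains
has norm at most $n^C(Ct\Lambda)^{m+1}$. Therefore
\begin{equation}\label{inter}
H(\eps)\Psi-\Psi\,(E_*+\eps^2M^{(m)})\quad\mbox{is flat.}
\end{equation}

By the same estimate, $(1-\chi)\psi^{(m)}$ is flat. So $\Gamma=\Psi^*\Psi$
belongs to ${\cal G}$ and tends to $1$. Because $H(\eps)$ is symmetric,
(\ref{inter}) shows that $\Gamma^{1/2}M^{(m)}\Gamma^{-1/2}$ differs by a flat
term from its Hermitian part $\hat M$, and $\hat M\in{\cal G}$. The isometry
$\hat\Psi=\Psi\Gamma^{-1/2}$ satisfies (\ref{inter}) with $\hat M$ in place of
$M^{(m)}$. We take the $\Psi_i$ to be the images under $\hat\Psi$ of an
orthonormal eigenbasis of $\hat M$, and we apply parts (c) and (a) of Lemma
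\ref{gev} to its eigenvalues.

It remains to see which powers of $t$ occur. The substitution $t\to-t$ in
(\ref{split}) is equivalent to the reflection $y\to-y$ in three dimensions, and
to $z\to-z$ in the collinear model. The first reflection acts on
$\ker{\cal L}_0$ as $(-1)^\nu$. The second acts as $\pm1$ if $e$ is simple. In
these situations, uniqueness in (\ref{rec}) shows that the series of $M$ and
$\Gamma$ are even in $t$. We then apply Lemma \ref{gev}(c) in the variable
$t^2$, with $2\sigma$ in place of $\sigma$. \ep

So far our hypotheses have been local. To identify eigenvalues we need the well
to be the global minimum:
\begin{itemize}
\item[(G)] For each neighborhood $\Omega$ of $X=0$, there is a $\delta>0$ such
that $h(\eps,X)\ge E_0+\delta$ for all $X\notin\Omega$ and all small $\eps$.
\end{itemize}

\begin{thm}\label{all}
Assume also {\rm(G)}. In three dimensions, fix $J$ and its third component, and
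take $\nu=0$. There is a $\delta>0$ such that the spectrum of $H(\eps)$ below
$E_0+\delta$ is discrete for small $\eps$. For each $k$, its $k$-th eigenvalue,
counted with multiplicity, satisfies
\[
\Big|\,{\cal E}_k(\eps)-E_0-\eps^{3/2}\omega-\eps^2e_k
-\eps^2\sum_{j=1}^{n-1}c_j\,\eps^{j/2}\Big|
\le\eps^2\,\big(C\,n^{s/2}\eps^{1/2}\big)^n
\]
for all $n\ge1$ and $0<\eps<\eps_k$. Here $C$ and $\eps_k>0$ are independent of
$n$, and $(c_j)$ is the corresponding sequence of Theorem \ref{quasi} for
$e=e_k$. In particular, the optimally truncated series has error
$O(\exp(-c\,\eps^{-1/s}))$. The $r$ quasimodes for $e$ lie within a distance of
that order from the spectral subspace of the corresponding $r$ eigenvalues.
\end{thm}

\head{Remark}
By discreteness, the quasienergies with $\nu\ge1$ are also exponentially close
to eigenvalues. They are not among the first $k$ for any fixed $k$.

\head{Proof}
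We first prove discreteness and the lower bound
\begin{equation}\label{low}
{\cal E}_k(\eps)\ge E_0+\eps^{3/2}\omega+\eps^2(e_k-o(1)).
\end{equation}
Let $\Omega=\{|W|,Z^2,|Y|^2<r_0\}$ with $r_0$ small. Let
$\chi^2+\tilde\chi^2=1$ be a rotation invariant partition of unity, with $\chi$
supported in $\Omega$ and equal to $1$ near $0$. In three dimensions we discard
two non-negative terms, namely the third term of (\ref{H3}) and the one
containing $L_1^2+L_2^2$. For $\psi$ in the form domain, put
$f=\bra\Phi,\chi\psi\ket_{\Hel}$. Since $\bra\partial_j\Phi,\Phi\ket=0$,
\[
\|\partial_j(\chi\psi)\|^2\ge(1-\eps)\|\partial_jf\|^2
-C\eps^{-1}\|\chi\psi-f\Phi\|^2 .
\]
The IMS localization formula, (G), and the electronic gap now give
\[
\bra\psi,(H(\eps)-E_0)\psi\ket\ge\bra f,H_{\rm sc}f\ket-C\eps^3\|f\|^2
+2\delta\,(\|\psi\|^2-\|f\|^2)
\]
for some $\delta>0$, where
\[
H_{\rm sc}=-\tfrac12(1-\eps)\big(\eps^4\partial_W^2+\eps^3\Delta_{Z,Y}\big)
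+E(X)-E_0+a_2\eps Z^2
\]
has Dirichlet conditions on $\Omega$. This operator has compact resolvent. The
min-max principle yields the discreteness, and it reduces (\ref{low}) to the
same bound for $E_0+H_{\rm sc}$.

In the collinear model, $\eps^{-2}H_{\rm sc}=-\frac12(1-\eps)\Delta+V_\eps$,
where $V_\eps\to V$ locally uniformly. We claim that
\begin{equation}\label{unif}
-\tfrac12(1-\eps)\Delta+V_\eps\ge c\,\rho^{1/2}-C
\end{equation}
on the rescaled $\Omega$, uniformly for small $\eps$ and $r_0$. In Case I this
follows from $E-E_0\ge c(W^2+Z^4)$. In the other cases, let $W=g(Z)$ solve
$\partial_WE=0$, so that $g(Z)=bZ^2+O(Z^4)$. By (G), $E\ge E_0$ near $0$, and
hence $E-E_0\ge c(W-g(Z))^2$. Thus $V_\eps\ge c\,q_\eps^2$, with
$q_\eps=w-\eps^{-1}g(\eps^{1/2}z)$. Since $-z\,\partial_zq_\eps\ge bz^2$ and
$|w|\le|q_\eps|+Cz^2$, inequality (\ref{zero}) for $q_\eps$ proves
(\ref{unif}).

Following \cite{sim1}, we now localize at a large fixed radius $L$ in $(w,z)$.
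The localization error is $O(L^{-2})$. By (\ref{unif}), the outer piece has
energy at least $cL^{1/2}-C$. The inner piece has energy at least $e_k-o(1)$
once it is orthogonal to the first $k-1$ eigenfunctions of $\HN$. We let
$\eps\to0$ and then $L\to\infty$, and obtain (\ref{low}).

In three dimensions, let $B=H_b-\omega$. By (\ref{surf}),
\[
\eps^{-2}(H_{\rm sc}-\eps^{3/2}\omega)\ge-\tfrac12(1-\eps)\Delta_{w,z}+V_\eps
+\eps^{-1/2}B-\eps^{1/2}H_b-C\eps^{1/2}\rho\,|y|^2-C\eps|y|^4 .
\]
We have $H_b+|y|^2\le C(1+B)$, and on $\Omega$ we have $\eps\rho\le Cr_0$ and
$\eps^{3/2}|y|^2\le r_0$. Writing $f=\Pi f+(1-\Pi)f$, we also find
\[
\bra f,|y|^4f\ket\le C\|f\|^2+Cr_0\,\eps^{-3/2}\bra f,Bf\ket .
\]
For small $r_0$, the last four terms are therefore bounded below by
$\frac12\eps^{-1/2}B-C\eps^{1/2}\rho$. The function $\eps^{1/2}\rho$ tends to
zero locally uniformly and is at most $C(r_0\rho)^{1/2}$. So the collinear
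argument applies with $V_\eps-C\eps^{1/2}\rho$ in place of $V_\eps$. The
component $(1-\Pi)f$ has energy at least $c\,\eps^{-1/2}$. The constraint
$L_3=0$ leaves only one of the $2J+1$ components of $\Pi f$. This proves
(\ref{low}).

Finally, suppose $e$ has multiplicity $r$, and fix $\eta>0$ smaller than half
of each gap between distinct eigenvalues of $\HN$ up to the first one above
$e$. Theorem \ref{quasi}, applied to $e$ and to all lower levels, gives at
least the expected number of eigenvalues within $\eta\eps^2$ of each of them.
By (\ref{low}) there are no others. So the spectral projection $Q$ for
$[E_*-\eta\eps^2,E_*+\eta\eps^2]$ has rank $r$. By (\ref{inter}),
$(1-Q)\hat\Psi$ is flat. Hence $H(\eps)$ on the range of $Q$ is unitarily
equivalent to $E_*+\eps^2\hat M$ plus a flat matrix. Weyl's inequality and
Lemma \ref{gev} complete the proof. \ep

We now turn to optimality. The divergence comes from the tail of the positive
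normalized ground state $f_0$ of $\HN$. The next lemma, proved in Section
\ref{tech}, bounds that tail from below.

\begin{lem}\label{tail}
Let $\zeta=z$ and $L=n^p$ in Case I, and let $\zeta=w$ and $L=n^{2p}$ in Cases
II and III. For large $n$,
\[
\|f_0\|_{L^2(2L\le\zeta\le4L)}\ge\exp(-Cn)\qquad\mbox{and}\qquad
\|q^nf_0\|\ge(c\,n^{p'})^n .
\]
\end{lem}

\begin{thm}\label{opt1}
Take any collinear system, and add $xZ^6$ to $h$ near $X=0$. For almost every
real $x$, the coefficients of the lowest level satisfy
\[
0<\limsup_{j\to\infty}\,j^{-s}\,|c_{2j}|^{1/j}<\infty .
\]
\end{thm}

\head{Remark}
Since $(cj^s\eps)^j\ge\exp(-C\eps^{-1/s})$ for all $j$ and $\eps$, infinitely
many terms of the series never become smaller than
$\eps^2\exp(-C\eps^{-1/s})$. Hypothesis (G) is preserved when $x>0$. So the
value of $s$ in Theorem \ref{all} cannot be lowered either.

\head{Proof}
Let $e_1+\sum_{j\ge1}\beta_jg^j$ and $f=\sum_{j\ge0}g^jf_j$, with
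$f_j\perp f_0$ for $j\ge1$, be the Rayleigh--Schr\"odinger series for the
ground state of $\HN+gz^6$. Call a sequence $(x_j)$ {\em small} if
$j^{-s}|x_j|^{1/j}\to0$. We assume $(\beta_j)$ is small and derive a
contradiction.

We first show that $(\|f_j\|)$ is small, by the argument behind Wigner's $2n+1$
rule. Let ${\cal K}=\HN-e_1+gz^6-\sum\beta_jg^j$ and $F=\sum_{j<n}g^jf_j$.
Since ${\cal K}f=0$ formally, $\bra F,{\cal K}F\ket=\bra F-f,{\cal K}(F-f)\ket$.
The coefficients of $g^{2n}$ give
\[
\bra f_n,(\HN-e_1)f_n\ket=-\sum_{i,k=1}^n\beta_{i+k}\bra f_{n-i},f_{n-k}\ket .
\]
Given $\delta>0$, we have $|\beta_j|\le C_\delta\,\delta^jj!^s$. Put
$x_n=\|f_n\|\,(2^{s+1}\delta)^{-n}n!^{-s}$. From $(i+k)!\le2^{i+k}i!\,k!$ we
obtain
\[
(e_2-e_1)\,x_n^2\le C_\delta\Bigg(\sum_{i=1}^n2^{-i}\binom ni^{-s}x_{n-i}\Bigg)^2
\le C_\delta\,(2^{-n}+n^{-s})^2\max_{j<n}x_j^2 .
\]
So $(x_n)$ is bounded for every $\delta$, and $(\|f_j\|)$ is small. Proposition
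\ref{coef}, with $\Hel=\C$ and $S=Z^6$, gives $\|z^{12}f_j\|\le(Cj^s)^j$. Since
$\|z^6f_j\|^2\le\|f_j\|\,\|z^{12}f_j\|$, the sequence $(\|z^6f_j\|)$ is also
small.

Fix a large $\Theta$, and let $\Theta n^{-s}\le g\le2\Theta n^{-s}$. Put
\[
F_n=\sum_{j\le n}g^jf_j,\qquad\beta^{(n)}=\sum_{j\le n}\beta_jg^j,\qquad
\phi_n=(\HN+gz^6-e_1-\beta^{(n)})\,F_n .
\]
By smallness, for any $\eta>0$ and all large $n$, we have $\|F_n\|\le2$,
$|\beta^{(n)}|\le1$, and $\|\phi_n\|\le\eta^n$.

Take $\zeta$ and $L$ from Lemma \ref{tail}. On the strip $L\le\zeta\le5L$ and
for large $n$,
\[
V+gz^6-e_1-1\ge2\varkappa^2,\qquad\mbox{where}\quad
\varkappa=c_0\,\Theta^{1/2}\,n/L,
\]
and $c_0$ is independent of $\Theta$. Indeed, in Case I we have
$gz^6\ge\Theta(n/L)^2$ and $V\ge-C$. In the other cases, either $bz^2\ge L/2$
and $gz^6\ge c\,\Theta(n/L)^2$, or $q\ge L/2$ and $V\ge cL^2\gg(n/L)^2$.

Let $\theta=\exp(\varkappa\,d_0)-1$, where $d_0$ is the distance to the
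complement of the strip. Then
$\frac12|\nabla\theta|^2\le\varkappa^2(\theta^2+1)$. Pairing $\phi_n$ with
$\theta^2F_n$ and integrating by parts, we get
\[
\varkappa^2\|\theta F_n\|^2\le\varkappa^2\|F_n\|^2
+\|\theta F_n\|\,\|\theta\phi_n\| .
\]
We choose $\eta<\exp(-2c_0\Theta^{1/2})$, and conclude that
$\|\theta F_n\|\le3$ for large $n$. So the norm of $F_n$ on
$2L\le\zeta\le4L$ is at most $6\exp(-c_0\Theta^{1/2}n)$.

Now $F_n$ is a polynomial of degree $n$ in $g$. By Chebyshev's inequality
\cite{be}, its norm at $g=0$ is at most $6^n$ times its maximum on
$[\Theta n^{-s},2\Theta n^{-s}]$. Therefore
\[
\|f_0\|_{L^2(2L\le\zeta\le4L)}\le6^{n+1}\exp(-c_0\Theta^{1/2}n).
\]
For large $\Theta$ this contradicts Lemma \ref{tail}. Hence
$|\beta_j|\ge(cj^s)^j$ along a subsequence.

We return to the given system. In ${\cal L}$, the parameter $x$ occurs only in
$xt^2z^6P+xt^6z^6(1-P)$. So $c_{2j}=M_{2j}$ is a polynomial in $x$ of degree at
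most $j$, and its coefficient of $x^j$ is $\beta_j$. By Cartan's lemma
\cite{be}, the set of real $x$ with $|c_{2j}(x)|\le|\beta_j|\eta^j$ has measure
at most $12\eta$ when $\beta_j\ne0$. If $(c_{2j}(x))$ is small, then $x$ lies
in all but finitely many of these sets along the subsequence. Such $x$ form a
set of measure at most $12\eta$ for every $\eta>0$. The upper bound is part of
Theorem \ref{quasi}. \ep

In three dimensions the divergence is faster, because of the coupling between
bending and highly excited stretching. Let ${\cal B}$ be the Banach space of
real series $S$, as in (\ref{surf}), with absolutely summable coefficients. By
changing the scalar potential $v$ near $X=0$, we can give $(\omega,S)$ any
value in $(0,\infty)\times{\cal B}$.

\begin{thm}\label{opt3}
Take any three-dimensional system and any $J$, and let $\nu=0$ and $e=e_1$. For
a residual set of $(\omega,S)\in(0,\infty)\times{\cal B}$,
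\[
\limsup_{j\to\infty}\frac{\log|c_j|}{j\log j}=\frac s2 .
\]
\end{thm}

\head{Proof}
Here $r=1$ and $c_j=M_{2j}$. We replace $y$ by $\omega^{-1/2}y$, so that $H_b$
becomes $\omega\hat H_b$, with $\hat H_b=\frac12(-\Delta_y+|y|^2)$. By
(\ref{rec}), $M_j$ is a polynomial of degree at most $j$ in finitely many
coefficients of $S$. It is also a Laurent polynomial in $\omega^{1/2}$, with
exponents between $-Cj$ and $Cj$.

Suppose the theorem is false. By Theorem \ref{quasi} and Baire's theorem, there
are $\sigma'<p'$ and $C$ such that $|M_j|\le(Cj^{\sigma'})^j$ for all $j$ on a
non-empty open set of $(\omega,S)$. A polynomial of degree $D$ that is bounded
by $1$ on a fixed interval has coefficients bounded by $C^D$. We apply this
along lines in ${\cal B}$ to extend the bound to the unit ball, with a larger
$C$. We then apply it along rays from $S=0$, and in $\omega^{1/2}$. For
\[
S=x\,(W-bZ^2)^k\,|Y|^2,\qquad\|S\|=|x|(1+b)^k,
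\]
we conclude that the coefficient of $x^2\omega^{-i-3}$ in $M_j$ is bounded by
\begin{equation}\label{toosmall}
C^k\,(Cj^{\sigma'})^j,
\end{equation}
with $C$ independent of $i$, $j$, and $k$.

We compute one such coefficient by regrouping the series in the variables $t$,
$\tau=t^2/\omega$, and $x'=xt^{4k-4}$. In these variables
$\eps^{-2}S=x'\tau q^k|y|^2$, and the bending term in
$\eps^{-2}(\tilde H-E_*)$ is $\tau^{-1}(\hat H_b-1)$. The original $Y$ and
$t\partial_y$ become $t^2\tau^{1/2}y$ and $t^2\tau^{-1/2}\partial_y$. Thus the
recursive solution of (\ref{formal}) involves only non-negative powers of $t$.
Each occurrence of ${\cal C}$, and so each passage through the range of $P_2$,
contributes a positive power. The terms of $M$ that are free of $t$ therefore
form the perturbation series of the lowest eigenvalue of
\[
\HN-e_1+\tau^{-1}(\hat H_b-1)+x'\tau\,q^k|y|^2 .
\]
If $\varphi_0$ is the ground state of $\hat H_b$, then
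$|y|^2\varphi_0=\varphi_0+\varphi_2$, where $\varphi_2$ is normalized and
$(\hat H_b-1)\varphi_2=2\varphi_2$. With $v_k=q^kf_0$, the coefficient of
$x'^2$ is thus the expansion in $\tau$ of
\[
-\tau^2\bra v_k,\RN v_k\ket-\tau^2\bra v_k,(\HN-e_1+2/\tau)^{-1}v_k\ket .
\]
It follows that for $j=8k+2i-2$, the coefficient of $x^2\omega^{-i-3}$ in $M_j$
has modulus
\[
2^{-i-1}\,\bra v_k,(\HN-e_1)^i\,v_k\ket .
\]

By H\"older's inequality and Lemma \ref{tail},
$\|qv_k\|/\|v_k\|\ge\|v_k\|^{1/k}\ge ck^{p'}$. For large $k$, Proposition
\ref{coer} then gives $\bra v_k,(\HN-e_1)v_k\ket\ge ck^{2p'}\|v_k\|^2$, and
$\|v_k\|\ge1$. By Jensen's inequality, the modulus above is at least
$(ck^{2p'})^i$. We take $i=mk$ with $m$ fixed, let $k\to\infty$, and compare
with (\ref{toosmall}). This yields $2p'm\le\sigma'(8+2m)$, which is false for
large $m$. \ep

\section{Technicalities}\label{tech}

We now prove Lemma \ref{frame}, Proposition \ref{words}, and Lemmas \ref{gev}
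and \ref{tail}.

\head{Proof of Lemma \ref{frame}}
We first recall Hunziker's construction \cite{hun,kmsw} for the Coulomb case.
The nuclear positions $x_1(X),x_2(X),x_3(X)$ are affine in $X$. Let $\chi_0$ be
a smooth radial bump with small support and $\chi_0(0)=1$, and put
\[
F_X(\eta)=\eta+\sum_{k=1}^3\big(x_k(X)-x_k(0)\big)\,\chi_0(\eta-x_k(0)),
\qquad\eta\in\R^3 .
\]
For small $X$ this is a diffeomorphism that takes $x_k(0)$ to $x_k(X)$. Define
\[
(U_0(X)^{-1}\psi)(\xi)=\prod_i\big(\det F_X'(\xi_i)\big)^{1/2}\;
\psi\big(F_X(\xi_1),\dots,F_X(\xi_N)\big).
\]
This operator is real, unitary, and covariant under rotations about the axis.
The difference $F_X(\eta)-F_X(\eta')$ is affine in $X$ and equals
$\eta-\eta'+O(|X|\,|\eta-\eta'|)$. So every transformed Coulomb potential
extends holomorphically to small complex $X$, with a bound by twice the
original potential at $X=0$. Hardy's inequality shows that $U_0^{-1}h_CU_0$ is
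analytic from ${\cal D}_\alpha$ to ${\cal H}_\alpha$.

Conjugation by $U_0$ turns $\partial_{X_j}$ into $\partial_{X_j}$ plus a first
order operator in $\xi$. It turns the electronic momentum and angular momentum
into first order operators in $\xi$. All the coefficients are analytic in $X$
and smooth in $\xi$. They are bounded with their derivatives, except that those
of the angular momentum grow like $\bra\xi\ket$. This gives (b), and the claims
about $A_j$ and $B_j$, for $U_0$.

Next we use the Combes--Thomas argument \cite{ct}. The operators
$\exp(\alpha\bra\xi\ket)\,U_0^{-1}h_CU_0\,\exp(-\alpha\bra\xi\ket)$ form an
analytic family of type (A) in $(\alpha,X)$. Their resolvents on a small circle
around the lowest eigenvalue are bounded from $L^2$ to $H^2$ for small
$(\alpha,X)$. By Riesz's formulas, $\tilde\Phi=U_0^{-1}\Phi$ is analytic with
values in ${\cal D}_{2a}$ for small $a$, and the reduced resolvent has the
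bound stated in (a). This also gives the analyticity of the term containing
$P_C$.

Under the abstract hypothesis (A), we let $U_0$ be the given family. Then
$\tilde\Phi$ is analytic in ${\cal D}$ by analytic perturbation theory
\cite{kato}. In either setting, put $\Phi_0=\tilde\Phi(0)$ and
\[
U_1=1-\frac{|\Phi_0+\tilde\Phi\ket\bra\Phi_0+\tilde\Phi|}
{1+\bra\Phi_0,\tilde\Phi\ket}+2\,|\tilde\Phi\ket\bra\Phi_0| .
\]
This is the rotation that takes $\Phi_0$ to $\tilde\Phi$ in the plane that they
span. It differs from $1$ by an analytic finite rank operator built from
vectors in ${\cal D}$, or in ${\cal D}_{2a}$. So $U=U_0U_1$ retains all the
properties of $U_0$, and $U\Phi_0=\Phi$. \ep

\head{Proof of Proposition \ref{words}}
Let $(\HN-e)u=g$. For a real Lipschitz weight $\phi$, Agmon's identity is
\[
{\rm Re}\,\bra\phi^2u,g\ket=\bra\phi u,(\HN-e)\phi u\ket
-\tfrac12\|\,|\nabla\phi|\,u\|^2 .
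\]
With $Q^2=q^2+\rho^\gamma$, Proposition \ref{coer} gives
\begin{equation}\label{agmon}
c\,\|\nabla(\phi u)\|^2+c\,\|Q\phi u\|^2\le|\bra\phi^2u,g\ket|+C\|\phi u\|^2
+\tfrac12\|\,|\nabla\phi|\,u\|^2 .
\end{equation}
First take $\phi=\min(\rho,L)^m$, which satisfies $|\nabla\phi|\le C_m\phi$.
Since $Q\to\infty$ at infinity, the last two terms are at most
$\frac c2\|Q\phi u\|^2+C_m'\|u\|^2$. We let $L\to\infty$. If $g$ is a Schwartz
function, we find $\rho^mu,\ \rho^m\nabla u\in L^2$ for all $m$. The equation
$\Delta u=2(V-e)u-2g$ then shows by induction that $u$ is a Schwartz function.
The choice $m=\gamma/2$ gives $\|\rho^\gamma u\|\le C(\|g\|+\|u\|)$. So
$\rho^\gamma\RN$ is bounded, and by duality
\begin{equation}\label{dual}
\|\RN\,g\|\le C\,\|\rho^{-\gamma}g\| .
\end{equation}

We next show that for large $K$, Schwartz $u$, and even $\ell\le6n$,
\begin{equation}\label{apriori}
\|u\|_\ell\le CD,\qquad\mbox{where}\quad D=\|u\|+\mu^{-2\gamma}\|g\|_\ell .
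\end{equation}
In this argument, all constants are independent of $K$, $n$, and $\ell$. Let
\[
\vartheta=\max\{1,\ |w|/\mu^2,\ \hat z^2/\mu^2,\ |q|/\lambda\},\qquad
\phi=\vartheta^{\ell/2}.
\]
Any word of weight at most $\ell$ without derivatives is bounded pointwise by
$\phi$, and $\|\phi g\|\le4\|g\|_\ell$. Where $\vartheta>1$, we estimate
$|\nabla\vartheta|^2/\vartheta^2$ according to which term is the maximum.
\begin{itemize}
\item If $\vartheta=|w|/\mu^2$, then $\rho=|w|$, and the ratio is
$\rho^{-2}\le\mu^{-4-2\gamma}\rho^\gamma$.
\item If $\vartheta=\hat z^2/\mu^2$, then $|q|\ge\rho=\hat z^2$, and the ratio
is $2b/\rho\le C\mu^{-6}q^2$.
\item If $\vartheta=|q|/\lambda$, then $|\nabla q|^2\le C\mu^2\vartheta$, and
the ratio is at most $C\mu^2\lambda^{-4}q^2$.
\end{itemize}
By the choice of $p$ and $p'$, each of $\mu^{-4-2\gamma}$, $\mu^{-6}$, and
$\mu^2\lambda^{-4}$ is at most $K^{-5}n^{-2}$. Hence
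$|\nabla\phi|^2\le CK^{-5}Q^2\phi^2$. Also, $Q^2\ge\mu^{2\gamma}$ wherever
$\phi\ne1$, so
\[
\mu^{2\gamma}\|\phi u\|^2\le\|Q\phi u\|^2+\mu^{2\gamma}\|u\|^2 .
\]
For large $K$, we can absorb the last two terms of (\ref{agmon}), and we obtain
\[
\mu^{2\gamma}\|\phi u\|^2+\|\phi\nabla u\|^2
\le C\|\phi u\|\,\|\phi g\|+C\mu^{2\gamma}\|u\|^2 .
\]
Since $\mu^\gamma\le\lambda$, this yields
\begin{equation}\label{first}
\|\phi u\|+\lambda^{-1}\|\phi\nabla u\|\le CD .
\end{equation}

The commutator of two letters is zero, or it is a word of lower weight times a
constant of size $O(K^{-3}n^{-1})$. Indeed, $(\lambda\mu)^{-1}$ and
$\mu\lambda^{-2}$ are both at most $K^{-3}n^{-1}$. So moving one letter through
a word ${\cal W}$ of weight at most $\ell$ changes ${\cal W}u$ by at most
$CK^{-3}\|u\|_\ell$.

If ${\cal W}$ contains no derivative, we use (\ref{first}) directly. If it
contains one, we move it to the right and use (\ref{first}). If it contains two
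or more, we move two of them to the left, leaving a word ${\cal W}'$ of weight
at most $\ell-4$. We use $\|\partial_i\partial_jv\|\le\|\Delta v\|$, and then
move the Laplacian to the right. This gives
\[
\|{\cal W}u\|\le2(K\lambda)^{-2}\,\big\|{\cal W}'\big((V-e)u-g\big)\big\|
+CK^{-3}\|u\|_\ell .
\]
The function $\lambda^{-2}(V-e)$ is a combination of words of weight at most
$4$ with bounded coefficients. Altogether,
$\|u\|_\ell\le CD+CK^{-2}\|u\|_\ell$, which proves (\ref{apriori}) for large
$K$.

With $g=0$, (\ref{apriori}) bounds the eigenfunctions. For $u=\RN\,g$, the
right side of the equation is $g$ minus its projection onto the eigenspace.
That projection has $\|\cdot\|_\ell$ norm at most $C\|\rho^{-\gamma}g\|$. Now
(\ref{apriori}) and (\ref{dual}) imply (\ref{gain}). \ep

\head{Proof of Lemma \ref{gev}}
(a) Let $m=\lfloor\kappa t^{-1/\sigma}\rfloor$. If $f\in{\cal G}$, we bound
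$f_j$ by letting $t\to0$, and we get flatness by taking $n=m+1$. Conversely, a
flat function is bounded by $(C'n^\sigma t)^n$ for every $n$. For small
$\kappa$, the numbers $(Cj^\sigma t)^j$ decrease at least geometrically up to
$j=m$, which handles $n\le m$. For $n>m$, we enlarge $C'$ so that
$C'n^\sigma t\ge2$, and we sum the terms with $m<j<n$ as a geometric series.

(b) Division by $t$ is immediate, and products are a special case of
holomorphic maps $\varphi$. For small $\kappa$, the polynomial
$p_n=\sum_{j<n}f_jt^j$ stays close to $f_0$ on the complex disc
$|t|\le\kappa n^{-\sigma}$. Cauchy's estimates for $\varphi\circ p_n$ bound its
Taylor coefficients, and they bound its Taylor remainder on the disc of half
that radius. There, $\varphi\circ f-\varphi\circ p_n=O(f-p_n)$. For larger real
$t$, we bound each term separately.

(c) We use induction on the size of the matrix, and we subtract a multiple of
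the identity to make the trace zero. If all the coefficients vanish, the matrix
and its eigenvalues are flat. Otherwise the matrix is $t^kM'(t)$, where
$M'\in{\cal G}$ and $M'(0)$ has at least two distinct eigenvalues. Matrices
near $M'(0)$ are reduced to blocks by a similarity that depends holomorphically
on the matrix and is unitary for Hermitian matrices \cite[Chapter II]{kato}. By
(b), the blocks belong to ${\cal G}$. They are smaller, and their spectra are
separated for small $t$. \ep

\head{Proof of Lemma \ref{tail}}
Suppose $|V-e_1|\le C\varkappa^2$ on a disc of radius $2/\varkappa$. Harnack's
inequality \cite[Theorem 8.20]{gt} gives $\sup f_0\le C'\inf f_0$ on the
concentric disc of radius $1/\varkappa$, with $C'$ independent of $\varkappa$.
So if this bound on $V$ holds within $2/\varkappa$ of a path of length
$O(n/\varkappa)$, then $f_0$ changes by at most a factor $\exp(Cn)$ along the
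path and on the disc of radius $1/\varkappa$ about its end. We use three paths.
\begin{enumerate}
\item The $z$ axis from the origin to $z=3n^{1/3}$, with $\varkappa=n^{2/3}$.
\item In Cases II and III, the parabola $q=0$, $z\ge0$, from the origin to
$w=3n^{2p}$, with $\varkappa=n^{p\gamma}$. Near it, $|q|\le Cn^p/\varkappa$. So
$V\le Cn^{2/3}$ in Case II, and $V\le Cn^{2/5}$ in Case III. The length is
$O(n^{2p})$, and $2p+p\gamma=1$.
\item In Case III, the segment of length $n^{3/10}$ in the direction of
increasing $z$ from the end of the second path, with $\varkappa=n^{7/10}$. Near
it, $|q|\le Cn^{7/10}$.
\end{enumerate}
On each final disc, $f_0\ge\exp(-Cn)$. The first estimate of the lemma follows
from path 1 in Case I and from path 2 otherwise. For the second, note that
$|q|\ge cn^{p'}$ on the final disc of path 1 in Cases I and II, and on the
final disc of path 3 in Case III. \ep

\end{document}
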